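\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{definition}{Definition}
\newtheorem*{construction}{Construction of $H_{\mathcal B}(n,p)$}

\newcommand{\Expand}[2][p]{\texttt{Expand}$_{#1}[#2]$}
\newcommand{\CD}[2][p]{\texttt{CliqueDisc}$_{#1}[#2]$}
\newcommand{\Disc}[2][p]{\texttt{Disc}$_{#1}[#2]$}
\newcommand{\Dev}[1]{\texttt{Deviation}$[#1]$}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dev}{dev}

\title{A Short Proof of the Lenz--Mubayi Classification\\ of Hypergraph Quasirandomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
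\maketitle

\begin{abstract}
Expansion, clique discrepancy and deviation are three families of quasirandom properties of
$k$-uniform hypergraphs. Lenz and Mubayi determined every implication among them, and Towsner later
placed their result in a general framework. We give a short, self-contained proof of the whole
classification. One alternating sum handles clique discrepancy for all values of its parameters,
and one first moment computation gives all the non-implications. No counting lemma, concentration
inequality or limit object is needed. The proof also shows that the spanning and non-spanning
definitions of clique discrepancy are equivalent, as Lenz and Mubayi expected.
\end{abstract}

\section{Introduction}

The theory of quasirandom graphs, founded by Thomason~\cite{Tho} and by Chung, Graham and
Wilson~\cite{CGW}, rests on the fact that many properties of the random graph are equivalent to one
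another. The analogous properties of hypergraphs, first studied by Chung and Graham~\cite{CG}, fall
into several classes. Chung~\cite{Ch90,Ch12} asked how these classes are ordered by implication and
settled several cases. Lenz and Mubayi~\cite{LM} found the complete answer for the properties
below. Our purpose is to give a simple proof of their result.

Fix an integer $k\ge3$ and a real number $0<p<1$. We consider sequences $\{H_n\}$ of $k$-uniform
hypergraphs with $|V(H_n)|=n$, and write $H=H_n$ and $V=V(H_n)$. For a collection $K$ of
$k$-subsets of $V$, put
\[
  d(K)=|K\cap E(H)|-p|K|.
\]
In the following definitions, the error terms are uniform over all choices of $S_i$ and $G$.

\begin{itemize}
\item \Expand{\pi}, where $\pi=k_1+\dots+k_t$ is a partition of $k$ into $t\ge2$ positive parts.
  Whenever $S_i\subseteq\binom{V}{k_i}$ for $1\le i\le t$, the number $e(S_1,\dots,S_t)$ of tuples
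  in $S_1\times\dots\times S_t$ whose union is an edge of $H$ equals $p\prod_i|S_i|+o(n^k)$.

\item \CD{\ell,s}, where $1\le\ell<k$ and $1\le s\le\binom k\ell$. For an $\ell$-uniform hypergraph
  $G$ with $V(G)\subseteq V$, let $\cK(G,s)$ consist of the $k$-subsets of $V(G)$ that contain at
  least $s$ edges of $G$. The requirement is that $d(\cK(G,s))=o(n^k)$ for all such $G$. The case
  $s=\binom k\ell$ is called \CD{\ell}, and \CD{1} is ordinary discrepancy.

\item \Dev{\ell}, where $2\le\ell\le k$ and $p=\frac12$. Given vertices
  $x_1,\dots,x_k,y_1,\dots,y_\ell$, the \emph{squashed octahedron} $\mathcal O[x,y]$ consists of
  the sets obtained from $\{x_1,\dots,x_k\}$ by replacing $x_i$ with $y_i$ for all $i$ in some
  subset of $[\ell]$. The requirement is that
  \[
    \sum_{x\in V^k,\ y\in V^\ell}(-1)^{|\mathcal O[x,y]\cap E(H)|}=o(n^{k+\ell}).
  \]
\end{itemize}

The classification has two parts. The first removes the parameter $s$.

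\begin{thm}\label{thm:s}
For every $\ell$ and $s$, \CD{\ell,s} is equivalent to \CD{\ell}. Neither property changes if it
is required only for spanning $G$, that is, for $V(G)=V$.
\end{thm}

The first sentence is from~\cite{LM}. The spanning version is Chung's definition~\cite{Ch12}. Lenz
and Mubayi state in a footnote that they believe the two versions agree and have proved this in
small cases. We know of no earlier proof in general.

For the second part, write $\pi'\le\pi$ if the parts of $\pi'$ can be put into groups whose sums
are the parts of $\pi$, and let $\max\pi$ be the largest part of $\pi$.

\begin{thm}[Lenz and Mubayi~\cite{LM}; some cases from~\cite{Ch90,CG}]\label{thm:main}
The property labeling a row of Table~\ref{tab:main} implies the property labeling a column if and
only if the condition in the corresponding entry holds.
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
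\begin{tabular}{|l|c|c|c|}
\hline
$\Rightarrow$ & \Expand{\pi'} & \CD{\ell'} & \Dev{\ell'}\\ \hline
\Expand{\pi} & $\pi'\le\pi$ & $\ell'=1$ & never\\ \hline
\CD{\ell} & $\max\pi'\le\ell$ & $\ell'\le\ell$ & $\ell=k-1$\\ \hline
\Dev{\ell} & always & $\ell'<\ell$ & $\ell'\le\ell$\\ \hline
\end{tabular}
\caption{All implications. In the last row and the last column, $p=\frac12$.}
\label{tab:main}
\end{table}

We compare the properties by expressing them in a common form, due to Towsner~\cite{Tow}. The
finite formulation below is essentially that of Aigner-Horev, Conlon, H\`an, Person and
Schacht~\cite{ACHPS}. We write $\E_x$ for the average over $x\in V^k$, and $x_A=(x_i)_{i\in A}$ for
$A\subseteq[k]$. Define $f:V^k\to[-1,1]$ by
\[
  f(x)=\begin{cases}
    \one[\{x_1,\dots,x_k\}\in E(H)]-p&\text{if $x_1,\dots,x_k$ are distinct},\\
    0&\text{otherwise}.
  \end{cases}
\]

\begin{definition}
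For a nonempty family $\cA$ of subsets of $[k]$ and a function $F:V^k\to\mathbb R$, let
\[
  \|F\|_{\cA}=\max\Big|\E_x\,F(x)\prod_{A\in\cA}u_A(x_A)\Big|,
\]
where the maximum is over all functions $u_A:V^A\to[0,1]$. The sequence $\{H_n\}$ satisfies
\Disc{\cA} if $\|f\|_{\cA}\to0$. We write $\cB\preceq\cA$ if, for some permutation $\sigma$ of
$[k]$, each member of $\cB$ is contained in a member of $\sigma\cA=\{\sigma(A):A\in\cA\}$.
\end{definition}

Three kinds of family will be needed. Let $\cE_\pi$ be a partition of $[k]$ into blocks of sizes
$k_1,\dots,k_t$, and let
\[
  \cC_\ell=\binom{[k]}{\ell},\qquad \cD_\ell=\big\{[k]\setminus\{i\}:i\in[\ell]\big\}.
\]

\begin{prop}\label{prop:dictionary}
For all $\pi$, $\ell$ and $s$ in the ranges above:
\begin{itemize}
\item[(a)] \Expand{\pi} $\Leftrightarrow$ \Disc{\cE_\pi}.
\item[(b)] \CD{\ell,s} $\Leftrightarrow$ \Disc{\cC_\ell}, in both the spanning and the non-spanning
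  version.
\item[(c)] \Dev{\ell} $\Leftrightarrow$ \Disc[1/2]{\cD_\ell}.
\end{itemize}
\end{prop}

\begin{prop}\label{prop:order}
\Disc{\cA} $\Rightarrow$ \Disc{\cB} if and only if $\cB\preceq\cA$.
\end{prop}

Proposition~\ref{prop:order}, and Proposition~\ref{prop:dictionary} for the three basic properties
(with $s=\binom k\ell$), go back to Towsner~\cite{Tow}, who works in ultraproducts. Finite proofs
of his main equivalences are given in~\cite{ACHPS}. That paper also proves the non-implication for
$p=\frac12$ and nested families of sets of one size, using the inequalities of Chernoff and
Chebyshev, and notes that the general case is similar but needs more notation. See~\cite{CS} for a
survey and~\cite{CR} for related separations in the language of limits. We prove both propositions
from scratch.

The simplification comes from two steps. The first is identity~\eqref{eq:identity}, an instance of
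polarization. It replaces the two longest arguments of~\cite{LM}: the induction over intersection
types that derives expansion from clique discrepancy, and the descent from $s+1$ to $s$. The second
is Lemma~\ref{lem:satisfies}. Lenz and Mubayi analyze three constructions by second moments,
Chernoff bounds and a counting theorem from~\cite{LMeig}. We instead split one construction
according to the order of the vertices, and bound the expected deviation of each piece. The
Cauchy--Schwarz lemma that is needed anyway for \Dev{\ell} then gives every non-implication, for
every real $p\in(0,1)$.

Section~\ref{sec:implications} proves Proposition~\ref{prop:dictionary} and the easy half of
Proposition~\ref{prop:order}. Section~\ref{sec:construction} analyzes the construction, and
Section~\ref{sec:table} completes the proofs.

\section{Implications}\label{sec:implications}

Clearly $\|\cdot\|_{\cA}$ satisfies the triangle inequality. The average defining it is affine in
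each individual value of each $u_A$, so the maximum is attained by $\{0,1\}$-valued functions.
Since $f$ is symmetric, $\|f\|_{\sigma\cA}=\|f\|_{\cA}$ for every permutation $\sigma$. If every
member of $\cB$ lies in a member of $\sigma\cA$, then a product of functions indexed by $\cB$ can
be regrouped as a product indexed by $\sigma\cA$. Hence
\begin{equation}\label{eq:monotone}
  \cB\preceq\cA\quad\Longrightarrow\quad\|f\|_{\cB}\le\|f\|_{\cA}.
\end{equation}

To pass from ordered tuples to sets we use a random partition, as in~\cite{LM}.

\begin{definition}
Suppose that the members of $\cA$ are nonempty and cover $[k]$. Partition $V$ into possibly empty
parts $V_1,\dots,V_k$. For each $A\in\cA$, let $G_A$ be a collection of $|A|$-sets, each having one
vertex in $V_i$ for every $i\in A$. The collection $K$ of all $k$-sets that contain a member of
every $G_A$ is called an \emph{$\cA$-cylinder}.
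\end{definition}

A set $T\in K$ meets all $k$ parts, because $\cA$ covers $[k]$. Thus $T$ has exactly one vertex in
each part, and so it contains \emph{exactly one} member of each $G_A$.

\begin{lemma}\label{lem:cylinder}
For $\cA$ as in the definition, some $\cA$-cylinder $K$ has $|d(K)|\ge(n/k)^k\|f\|_{\cA}$.
\end{lemma}

\begin{proof}
Take $\{0,1\}$-valued functions $u_A$ attaining $\|f\|_{\cA}$, and assign the vertices
independently and uniformly to $V_1,\dots,V_k$. Let $G_A$ consist of the sets $\{x_i:i\in A\}$ with
$x_i\in V_i$ and $u_A(x_A)=1$. The resulting cylinder satisfies
\[
  d(K)=\sum_{x\in V_1\times\dots\times V_k}f(x)\prod_{A\in\cA}u_A(x_A).
\]
A tuple with distinct entries lies in $V_1\times\dots\times V_k$ with probability $k^{-k}$, and $f$
vanishes on all other tuples. So the expectation of $d(K)$ is $\pm(n/k)^k\|f\|_{\cA}$.
\end{proof}

\subsection{Expansion}

\begin{proof}[Proof of Proposition~\ref{prop:dictionary}(a)]
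Write $\cE_\pi=\{A_1,\dots,A_t\}$ with $|A_i|=k_i$. Given $S_1,\dots,S_t$, let $u_i(x_{A_i})$ be the
indicator of $\{x_j:j\in A_i\}\in S_i$. All but $O(n^{k-1})$ tuples in $S_1\times\dots\times S_t$
consist of pairwise disjoint sets, so
\[
  \sum_{x\in V^k}f(x)\prod_iu_i(x_{A_i})
  =k_1!\cdots k_t!\,\Big(e(S_1,\dots,S_t)-p\prod_i|S_i|\Big)+O(n^{k-1}).
\]
Thus \Disc{\cE_\pi} implies \Expand{\pi}.

Conversely, given an $\cE_\pi$-cylinder $K$, put $S_i=G_{A_i}$. Taking unions is a bijection from
$S_1\times\dots\times S_t$ to $K$, so $d(K)=e(S_1,\dots,S_t)-p\prod_i|S_i|$. If \Expand{\pi} holds,
this is $o(n^k)$, and Lemma~\ref{lem:cylinder} gives $\|f\|_{\cE_\pi}\to0$.
\end{proof}

\subsection{Clique Discrepancy}

\begin{proof}[Proof of Proposition~\ref{prop:dictionary}(b)]
Let $m=\binom k\ell$. Given $G$, spanning or not, let $\bar G$ be its complement inside $V(G)$. For
$R\subseteq\cC_\ell$, consider the following condition on $x\in V^k$: the set $\{x_i:i\in A\}$ is
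an edge of $G$ for each $A\in R$, and an edge of $\bar G$ for each $A\in\cC_\ell\setminus R$. Its
indicator has the form $\prod_{A\in\cC_\ell}u_A(x_A)$. When $x$ has distinct entries, the indicator
of $\{x_1,\dots,x_k\}\in\cK(G,s)$ is the sum of these products over all $R$ with $|R|\ge s$.
Therefore $k!\,|d(\cK(G,s))|\le2^mn^k\|f\|_{\cC_\ell}$, and \Disc{\cC_\ell} implies both versions
of \CD{\ell,s}.

For the converse, let $K$ be a $\cC_\ell$-cylinder. Its defining collections $G_A$ are pairwise
disjoint. For $R\subseteq\cC_\ell$, let $G_R$ be the spanning hypergraph with edge set
$\bigcup_{A\in R}G_A$. We claim that every $k$-set $T$ satisfies
\begin{equation}\label{eq:identity}
  \sum_{R\subseteq\cC_\ell}(-1)^{|R|}\,\one[T\in\cK(G_R,s)]
  =(-1)^s\binom{m-1}{s-1}\,\one[T\in K].
\end{equation}
If $T\notin K$, then $T$ contains no member of some $G_A$, and the terms cancel in pairs $R$,
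$R\cup\{A\}$. If $T\in K$, then $T$ contains exactly $|R|$ edges of $G_R$, so the left side is
$\sum_{j=s}^m(-1)^j\binom mj=(-1)^s\binom{m-1}{s-1}$. This proves the claim.

Multiply~\eqref{eq:identity} by $\one[T\in E(H)]-p$ and sum over $T$. Since
$\binom{m-1}{s-1}\ge1$, we obtain
\[
  |d(K)|\le\sum_{R\subseteq\cC_\ell}|d(\cK(G_R,s))|.
\]
Either version of \CD{\ell,s} makes the right side $o(n^k)$, and Lemma~\ref{lem:cylinder} gives
$\|f\|_{\cC_\ell}\to0$.
\end{proof}

\subsection{Deviation}

For $x,y\in V^k$ and $I\subseteq[k]$, let $x^I$ be the tuple that agrees with $y$ on $I$ and with
$x$ elsewhere. For nonempty $B\subseteq[k]$ and $F:V^k\to\mathbb R$, define
\[
  \dev_B(F)=\E_{x,y}\prod_{I\subseteq B}F(x^I).
\]
The next lemma is the standard iterated Cauchy--Schwarz argument; see~\cite{Ch90,Gow,CS}.

\begin{lemma}\label{lem:cs}
If no member of $\cA$ contains $B$, then $\|F\|_{\cA}^{2^{|B|}}\le\dev_B(F)$.
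\end{lemma}

\begin{proof}
Each $u_A$ ignores some coordinate in $B$. So $\prod_Au_A$ can be regrouped as
$\prod_{i\in B}v_i$, where $v_i:V^k\to[0,1]$ does not depend on $x_i$. We show that
$|\E_xF\prod_{i\in B}v_i|^{2^{|B|}}\le\dev_B(F)$ for all such functions, in any number of
variables, by induction on $|B|$.

Choose $j\in B$, put $B'=B\setminus\{j\}$, and let $z=x_{[k]\setminus\{j\}}$. For $a,b\in V$ and a
function $\Phi$ on $V^k$, let $\Phi^{a,b}(z)$ be the product of the values of $\Phi$ at $x_j=a$ and
at $x_j=b$. As $v_j$ depends only on $z$, the Cauchy--Schwarz inequality gives
\[
  \Big|\E_xF\prod_{i\in B}v_i\Big|^2
  \le\E_z\Big(\E_{x_j}F\prod_{i\in B'}v_i\Big)^2
  =\E_{a,b}\,\E_z\,F^{a,b}\prod_{i\in B'}v_i^{a,b}.
\]
If $B'=\emptyset$, the right side is $\dev_B(F)$. Otherwise, raise both sides to the power
$2^{|B'|}$. By convexity and induction, the right side becomes at most
$\E_{a,b}\dev_{B'}(F^{a,b})=\dev_B(F)$.
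\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dictionary}(c)]
Here $p=\frac12$, so $-2f$ equals $-1$ on edges and $+1$ on the other $k$-sets. Only
$O(n^{k+\ell-1})$ terms of the sum defining \Dev{\ell} have a repeated vertex. That sum therefore
equals $2^{2^\ell}n^{k+\ell}\dev_{[\ell]}(f)+O(n^{k+\ell-1})$, and it suffices to prove
\[
  \|f\|_{\cD_\ell}^{2^\ell}\le\dev_{[\ell]}(f)\le2^\ell\|f\|_{\cD_\ell}.
\]
The first inequality is Lemma~\ref{lem:cs}. For the second, fix $y$. For $i\in[\ell]$, let $w_i(x)$
be the product of $f(x^I)$ over the nonempty $I\subseteq[\ell]$ with $\min I=i$. Then $w_i$ takes
values in $[-1,1]$ and does not depend on $x_i$. Splitting each $w_i$ into its positive and
negative parts shows that $|\E_xf\prod_iw_i|\le2^\ell\|f\|_{\cD_\ell}$. Now average over $y$.
\end{proof}

\section{Construction}\label{sec:construction}

We use the construction by sums of random labels, introduced in~\cite{LM} for cliques and
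partitions and generalized in~\cite{Tow}. Taking the labels modulo $1$ lets us treat all real $p$
directly.

\begin{construction}
Let $\cB$ be a nonempty family of subsets of $[k]$, and let $V=[n]$ with $n\ge k$. For every
$B\in\cB$ and $z\in V^B$, choose a label $\theta_B(z)\in[0,1)$ uniformly and independently. For
$x_1<\dots<x_k$, the set $\{x_1,\dots,x_k\}$ is an edge when
\[
  \sum_{B\in\cB}\theta_B(x_B)\bmod1\ \in\ [0,p).
\]
\end{construction}

In this section $H=H_{\cB}(n,p)$, and $\E_\theta$ denotes expectation over the labels. The sum
above is uniform modulo $1$ even when all but one of its terms are fixed. Thus, for every
increasing tuple $x$ and every $B\in\cB$,
\begin{equation}\label{eq:meanzero}
  f(x)\text{ has mean zero conditioned on all labels other than }\theta_B(x_B).
\end{equation}

\subsection{Failure of discrepancy}

\begin{lemma}\label{lem:fails}
With $m=|\cB|$, we have $\E_\theta\|f\|_{\cB}\ge(1-p)(p/m)^m\binom nk n^{-k}$.
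\end{lemma}

\begin{proof}
Let $u(x)=\prod_{B\in\cB}\one[\theta_B(x_B)<p/m]$, so that $\|f\|_{\cB}\ge\E_xf(x)u(x)$. Let $x$
have distinct entries, and let $x^*$ be its increasing rearrangement.

If $x_B=x_B^*$ for all $B\in\cB$, then $u(x)=1$ forces $\{x_1,\dots,x_k\}$ to be an edge, so
$\E_\theta f(x)u(x)=(1-p)(p/m)^m$. Otherwise $u(x)$ does not involve some label $\theta_B(x_B^*)$.
Since $f(x)=f(x^*)$, it follows from~\eqref{eq:meanzero} that $\E_\theta f(x)u(x)=0$. The first
case includes all $\binom nk$ increasing tuples.
\end{proof}

\subsection{Discrepancy for other families}

Lenz and Mubayi~\cite{LM} verify \Dev{\ell} for one of their constructions by finding a label that
only one edge of an octahedron uses. This observation is enough for every family $\cA$, provided
that we treat each ordering of the vertices separately and let the doubled coordinates depend on
the ordering.

\begin{lemma}\label{lem:satisfies}
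If $\cB\not\preceq\cA$, then $\E_\theta\|f\|_{\cA}\le k!\,(k/n)^{1/2^k}$.
\end{lemma}

\begin{proof}
Let $g$ equal $f$ on increasing tuples and $0$ elsewhere. Then
$f(x)=\sum_\sigma g(x_{\sigma(1)},\dots,x_{\sigma(k)})$, the sum being over all permutations of
$[k]$. By the triangle inequality and a relabeling of the coordinates,
\[
  \|f\|_{\cA}\le\sum_\sigma\|g\|_{\sigma\cA}.
\]
Fix $\sigma$. Since $\cB\not\preceq\cA$, some $B\in\cB$ lies in no member of $\sigma\cA$. In
particular, $B\ne\emptyset$.

Suppose that $x,y\in V^k$ satisfy $x_i\ne y_i$ for all $i\in B$. We claim that
$\E_\theta\prod_{I\subseteq B}g(x^I)=0$. This is clear if $x$ is not increasing, since then
$g(x)=0$. If $x$ is increasing, note that $(x^I)_B\ne x_B$ for every nonempty $I\subseteq B$. Hence
no factor other than $g(x)$ involves the label $\theta_B(x_B)$, and the claim follows
from~\eqref{eq:meanzero}.

The remaining pairs $(x,y)$ form a proportion at most $k/n$ of all pairs, and $|g|\le1$. By
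convexity and Lemma~\ref{lem:cs},
\[
  \big(\E_\theta\|g\|_{\sigma\cA}\big)^{2^{|B|}}\le\E_\theta\dev_B(g)\le k/n.
\]
As $|B|\le k\le n$, this gives $\E_\theta\|g\|_{\sigma\cA}\le(k/n)^{1/2^k}$. Now sum over $\sigma$.
\end{proof}

\section{Implications and non-implications in Table~\ref{tab:main}}\label{sec:table}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
If $\cB\preceq\cA$, apply~\eqref{eq:monotone}. Suppose that $\cB\not\preceq\cA$, and let
$\varepsilon_n\to0$ be the square root of the bound in Lemma~\ref{lem:satisfies}. By
Lemmas~\ref{lem:fails} and~\ref{lem:satisfies}, there is a constant $c>0$ such that, for all large
$n$, the hypergraph $H_{\cB}(n,p)$ satisfies
\[
  \E_\theta\big(\|f\|_{\cB}-\varepsilon_n^{-1}\|f\|_{\cA}\big)\ge c.
\]
Let $H_n$ be an outcome for which the expression in parentheses is at least $c$. Then
$\|f\|_{\cB}\ge c$, and $\|f\|_{\cA}\le\varepsilon_n$ because $\|f\|_{\cB}\le1$. So $\{H_n\}$
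satisfies \Disc{\cA} and fails \Disc{\cB}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:s} and~\ref{thm:main}]
Theorem~\ref{thm:s} is immediate from Proposition~\ref{prop:dictionary}(b). For
Theorem~\ref{thm:main}, Propositions~\ref{prop:dictionary} and~\ref{prop:order} leave only the task
of deciding when $\cB\preceq\cA$, where $\cA$ is the family of a row and $\cB$ is one of
$\cE_{\pi'}$, $\cC_{\ell'}$, $\cD_{\ell'}$.

\begin{itemize}
\item Row 1: $\cB\preceq\cE_\pi$ means that $[k]$ can be split into blocks of sizes
  $k_1,\dots,k_t$ with every member of $\cB$ inside a block. For $\cE_{\pi'}$ this says that
  $\pi'\le\pi$. It holds for $\cC_1$. It fails for $\cC_{\ell'}$ with $\ell'\ge2$, since some member
  meets two blocks. It fails for $\cD_{\ell'}$, since $[k]\setminus\{1\}$ and $[k]\setminus\{2\}$
  intersect (as $k\ge3$) and together cover $[k]$.

\item Row 2: $\cB\preceq\cC_\ell$ means that all members of $\cB$ have size at most $\ell$. The
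  largest members of the three families have sizes $\max\pi'$, $\ell'$ and $k-1$.

\item Row 3: a set lies in a member of $\cD_\ell$ exactly when it does not contain $[\ell]$. So
  $\cB\preceq\cD_\ell$ means that some $\ell$-set lies in no member of $\cB$. For $\cE_{\pi'}$, take
  an $\ell$-set meeting two blocks. For $\cC_{\ell'}$, such a set exists exactly when $\ell'<\ell$.
  For $\cD_{\ell'}$, we need an $\ell$-set containing $[\ell']$, which exists exactly when
  $\ell'\le\ell$.
\end{itemize}
These are the nine entries of Table~\ref{tab:main}.
\end{proof}

\end{document}
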